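# On cyclic analogues of $\mathbb D_{10}$-sextics and their fundamental groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degtyarev's $\mathbb D_{10}$-sextics are double coverings of one rigid trigonal curve, ramified at a section. We find the fundamental groups of the plane curves obtained from cyclic coverings of every degree $n$, for every position of the section. The group is finite whenever the curve has simple singularities only. The two exceptional groups of sextics, of orders $960$ and $21600$, become the first terms of two series. In the second series $SL(2,9)$ is followed by $SL(2,16)$ and, for $6\mid n$, by a cocompact irreducible lattice in $PSL(2,\mathbb R)^2$.

## 1. Introduction

### 1.1. Motivation

A *$\mathbb D_{10}$-sextic* is an irreducible sextic $B\subset\mathbb P^2$ with simple singularities whose group $\pi=\pi_1(\mathbb P^2\smallsetminus B)$ maps onto the dihedral group of order $10$. Degtyarev [D1] proved that $\pi=\mathbb D_{10}\times\mathbb Z_3$ unless the set of singularities is $4\mathbf A_4\oplus2\mathbf A_1$ or $\mathbf A_9\oplus2\mathbf A_4\oplus\mathbf A_2$. In these two cases a machine computation gave the orders $960$ and $21600$. Two of the other families were treated independently by Eyral and Oka [EO].

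This theorem supports Degtyarev's conjecture that an irreducible sextic with simple singularities has a finite group unless it is of torus type. Since then, the groups of all $\mathbb D_{14}$-sextics [D2] and of all but a few other irreducible sextics [AD] have been found.

We extend the theorem of [D1] in a different direction, to curves of unbounded degree. Coverings ramified in general position only replace the group by a central extension, see Oka [O] and Shimada [Sh]. Our concern is the special positions of the ramification locus.

### 1.2. Principal results

Give $x_0,x_1,y$ the weights $1,1,2$, and let
$$f=4y^2(y-x_0x_1)+\bigl((x_0-x_1)y-x_0^2x_1\bigr)^2 .$$
The equation $f=0$ defines a trigonal curve $\bar B$ in the Hirzebruch surface $\Sigma_2$, disjoint from the exceptional section $E$. It has two points of type $\mathbf A_4$, called the *cusps*, at $y=x_0x_1=0$. Such a curve is unique up to automorphism [D1, §3.1].

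Let $\bar L=\{y=s(x_0,x_1)\}$, where $s$ is any quadratic form. The *type* of $\bar L$ is the list of those local intersection indices of $\bar L$ and $\bar B$ that exceed $1$; an index at a cusp is starred.

Fix $n\ge2$ and $k\ge1$ with $n\mid2k$. For general ternary forms $\varphi_0,\varphi_1,\psi$ of degrees $k,k,2k/n$, consider the curve of degree $6k$
$$B=\bigl\{f\bigl(\varphi_0,\varphi_1,s(\varphi_0,\varphi_1)+\psi^n\bigr)=0\bigr\}\subset\mathbb P^2. \tag{1}$$
By [D1, §2.1], every $\mathbb D_{10}$-sextic has this form with $n=2$, $k=1$.

We write $G'$ for the commutant of a group $G$, and $G/x$ for its quotient by the normal closure of $x$. In a product $\mathbb Z_p\rtimes G$, the action is by $\pm1$ through the only subgroup of index $2$ in $G$. Put $\Lambda_k=\mathbb Z_5\rtimes\mathbb Z_{6k}$, so that $\Lambda_1=\mathbb D_{10}\times\mathbb Z_3$, and
$$\Gamma=\langle g,r\mid g^{30}=r^2=(g^2r)^3=(g^7rgr)^2=1\rangle .$$

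**Theorem 1.** *The group $\pi=\pi_1(\mathbb P^2\smallsetminus B)$ of the curve (1) is $\Lambda_k$, with the following exceptions.*

1. *Type $(2,2)$. The group $\pi$ maps onto $\Lambda_k$. The kernel is $\mathbb Z_n^4$ for $n$ odd, and a non-abelian central extension of $\mathbb Z_n^4$ by $\mathbb Z_2$ for $n$ even. Thus $\operatorname{ord}\pi=30kn^4\gcd(n,2)$.*
2. *Type $(2^*,3)$, with $m=\gcd(n,6)>1$.*
   - *If $m=2$, then $\pi'=\mathbb Z_5\times SL(2,9)$ and $\operatorname{ord}\pi=21600k$.*
   - *If $m=3$, then $\pi=\Lambda_k\times SL(2,16)$.*
   - *If $m=6$, then $\pi$ is a central extension of the infinite group $\mathbb Z_5\rtimes\Gamma$.*
3. *Type $(5^*)$. The group $\pi$ is a central extension of the triangle group $(2,5,2n)$.*
4. *Type $(4^*,2^*)$. For $n$ odd, $\pi=\mathbb Z_{5n}\rtimes\mathbb Z_{6k}$. For $n$ even, $B$ has two components and $\pi'=\mathbb Z_{5n/2}$.*

**Corollary 2.** *If a curve (1) has simple singularities only, then its group is finite.*

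**Theorem 3.** *The group $\Gamma$ is a cocompact irreducible lattice in $PSL(2,\mathbb R)\times PSL(2,\mathbb R)$.*

For example, take type $(2^*,3)$ and $k=3$, so that $B$ is irreducible of degree $18$. For $n=3$, the set of singularities is $18\mathbf A_4\oplus6\mathbf A_{14}\oplus6\mathbf D_4$ and $\operatorname{ord}\pi=367200$.

For $n=6$, the set is $18\mathbf A_4\oplus3\mathbf A_{29}\oplus3\mathbf J_{10}$ and $\pi$ is infinite. By Theorem 3 and Margulis' normal subgroup theorem [M], this group has no non-elementary Fuchsian quotient. Hence the hypothesis of Corollary 2 cannot be replaced by the assumption that $B$ is irreducible and not of torus type.

### 1.3. Other results and contents

For $n=2$, $k=1$ we recover the main theorem of [D1] without a computer. In particular, we confirm the group $SL(2,9)$ of [D1, D2], whose order is quoted as $120$ in [AD]. The sextics left open in [AD] are not considered here.

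Section 2 recalls what we take from [D1]: the classification of the sections and two van Kampen presentations. Theorem 1 and Corollary 2 are proved in Section 3, and Theorem 3 in Section 4.

## 2. The construction

### 2.1. The sections

By [D1, §4], there are eleven types of sections:
$$\varnothing,\ (2),\ (3),\ (2,2),\ (2^*),\ (2^*,2),\ (2^*,3),\ (2^*,2^*),\ (4^*),\ (5^*),\ (4^*,2^*).$$
Up to the symmetry of $\bar B$ interchanging the cusps, each type is a single connected equisingular family. Hence the group
$$\Pi=\pi_1\bigl(\mathbb C^3\smallsetminus\{f\cdot(y-s)=0\}\bigr)$$
depends only on the type.

Denote by $\delta\in\Pi$ a meridian of $\{y=s\}$, by $N$ its normal closure, and by $C$ the class of an orbit of the weighted $\mathbb C^*$-action. The element $C$ is central. Its linking numbers with the two hypersurfaces are $(6,2)$, and $\Pi/C=\pi_1(\Sigma_2\smallsetminus(\bar B\cup\bar L\cup E))$.

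### 2.2. The reduction

**Lemma 4.** *Let $G_n$ be the kernel of the homomorphism $\Pi/\delta^n\to\mathbb Z_n$ given by linking with $\{y=s\}$. Then $\pi=G_n/C^k$ and $\pi'=G_n'$.*

*Proof.* Let $F=f(x_0,x_1,s+z^n)$. Passing to the covering $z^n=y-s$ and filling in $\{z=0\}$, we get $G_n=\pi_1(\mathbb C^3\smallsetminus\{F=0\})$.

We now apply Shimada's theorem [Sh, Theorem 1]. It concerns a reduced weighted homogeneous polynomial $F$ whose variables are replaced by general ternary forms of degrees equal to the weights. The group of the resulting plane curve is the group of $\{F\ne0\}$ modulo the class of an orbit. For the weights $(k,k,2k/n)$ this class is $C^k$. Finally, $\langle C\rangle\cap G_n'=1$ because of the linking number with $\{f=0\}$. ∎

If $\bar L$ meets $\bar B$ transversally at some point, then $F$ is irreducible, and so $G_n/G_n'=\mathbb Z$.

### 2.3. The two presentations

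We write $\{x,y\}_m$ for the relation $xyx\cdots=yxy\cdots$ with $m$ factors on each side. It is equivalent to $\sigma^m=\mathrm{id}$, where $\sigma(x,y)=(xyx^{-1},x)$.

The presentations of $\Pi/C$ in [D1] consist of braid relations and a relation $\rho^2=1$, where $\rho$ is the product of the four generators. The linking numbers embed $\Pi$ into $(\Pi/C)\times\mathbb Z^2$. Therefore the braid relations hold in $\Pi$, and $\rho^2=C$. It follows that $\Pi$ is presented by the braid relations and the centrality of $\rho^2$.

For **type $(2,2)$**, see [D1, §3.4], the generators are $a,b,\gamma,\delta$. With $\delta'=a^{-1}\delta a$, the relations are
$$\{a,b\}_5,\quad[b,\delta]=[\gamma,\delta]=1,\quad\{a,\delta\}_4,\quad\{b,\delta'\}_4,\tag2$$
$$\gamma=\delta'b\,\delta'^{-1},\tag3$$
$$\gamma^{-1}aba^{-1}\gamma=(ab)a(ab)^{-1},\qquad\rho^2\text{ is central},\quad\rho=ab\delta\gamma.\tag4$$

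*Remark.* In the arXiv text of [D1], relation (3) reads $\gamma=\delta'^{-1}b\delta'$. This makes no difference there, since $\delta^2=1$ is imposed, but it matters here. Modulo $\{x,y\}_4$, a half turn about a simple tangency takes $(x,y)$ to $(y^{-1}xy,xyx^{-1})$. So the first tangency takes the basis $(a,\delta,b,\gamma)$ to a conjugate of $(a,\delta',b,\gamma)$. The second takes the latter to $(a,b^{-1}\delta'b,\delta'b\delta'^{-1},\gamma)$. The vertical tangent that follows identifies the last two entries, which gives (3).

For **type $(2^*,3)$**, put $a=\alpha$, $b=\beta=\gamma$, $d=\gamma\delta\gamma^{-1}$ in the notation of [D1, §3.5], and let
$$e=ad^{-1},\quad t=db,\quad c=ebe^{-1},\quad u=ab=et,\quad d_1=tdt^{-1},\quad w=d_1u^2,\quad\rho=ut.$$
The generators are $a,b,d$, and the relations are
$$[a,d]=1,\quad\{b,d\}_6,\quad[u,d_1]=1,\quad waw^{-1}=b,\quad\rho^2\text{ is central},\tag5$$
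together with $\{b,c\}_5$. The local groups at the inflection tangency, at the cusp on $\bar L$, and at the other cusp are generated by $\{b,d\}$, $\{a,b,d_1\}$, and $\{b,c\}$, respectively.

## 3. Calculation of the groups

### 3.1. Types $(5^*)$ and $(4^*,2^*)$

These types are represented by $\eta:=y+x_0^2=0$ and by $y=0$, respectively. One has
$$\eta^2f=v^2+4y^5,\qquad v=\eta^2x_1-x_0y(3y+x_0^2).$$
Hence $\{fy\eta\ne0\}$ is isomorphic to $\{(x_0,v,y):y\ne0,\ x_0^2\ne-y,\ v^2\ne-4y^5\}$, which fibers over $y\in\mathbb C^*$. Its group is
$$(\langle\gamma_1,\gamma_2\rangle\times\langle a,b\rangle)\rtimes\langle\mu\rangle,$$
where the meridian $\mu$ of $\{y=0\}$ acts on the two free factors by $\sigma$ and $\sigma^5$. Along a meridian of $\{\eta=0\}$ in the original coordinates, $\eta$ winds once and $v^2+4y^5$ winds twice. With a suitable numbering, this meridian is therefore $\gamma_1a^2$.

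For type $(5^*)$ we kill $\mu$. Then $\Pi=\langle\gamma_1\rangle\times\langle a,b\mid\{a,b\}_5\rangle$ and $\delta=\gamma_1a^2$, whence
$$G_n=\langle a,b\mid\{a,b\}_5,\ a^{2n}\text{ is central}\rangle.$$
This proves item 3. Taking $n=1$, we also see that, for *every* section,
$$\Pi/N=G_1=\mathbb Z_5\rtimes\mathbb Z,\qquad G_1/C^k=\Lambda_k.\tag6$$
The center of $G_1$ is generated by $a^2=b^2$, and the quotient by it is $\mathbb D_{10}$.

For type $(4^*,2^*)$ we kill $\gamma_1a^2$. Then $\Pi=V\rtimes\langle\delta\rangle$, where $V=\langle a,b\mid a^2,b^2\text{ are central}\rangle$ and $\delta=\mu$ acts by $\sigma^5$. Thus $G_n$ is $V$ with the extra relation $\{a,b\}_{5n}$. For $n$ odd, this group is $\mathbb Z_{5n}\rtimes\mathbb Z$. For $n$ even, the relation reads $[a,b]^{5n/2}=1$, and $V'$ is the infinite cyclic group generated by $[a,b]$. This proves item 4.

### 3.2. Type $(2,2)$

Let $\bar P$ be the group on generators $D_i$, $i\in\mathbb Z_5$, in which all commutators $[D_i,D_j]$, $i\ne j$, equal one central element $\kappa$ of order $2$. It is a central extension of $\mathbb Z^5$ by $\mathbb Z_2$.

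**Proposition 5.** *One has $N\cong\bar P$, with the $D_i$ corresponding to conjugates of $\delta$. Every conjugate of $\delta$ is conjugate in $N$ to one of these five.*

*Proof. Step 1: new generators.* Put $q=ab$, $X=qaq^{-1}$, $Y=\gamma$, and $X'=qbq^{-1}=aba^{-1}$. By (4), $X'=YXY^{-1}$. Since $q=XX'$, we have $a,b\in\langle X,Y\rangle$ and $\rho=XYX\delta$.

From (3) and $\{b,\delta'\}_4$ we get $bYb^{-1}=\delta'^{-1}b\delta'$. Hence
$$\rho Y\rho^{-1}=qYq^{-1}=\delta^{-1}X'\delta.\tag7$$
This element also equals $\rho^{-1}Y\rho$. So $X'=(XYX)^{-1}Y(XYX)$, which is the relation $\{X,Y\}_5$. Consequently $qYq^{-1}=Y^{-1}XY$, and (7) says that $\chi=Y^2\delta^{-1}$ commutes with $X$. Thus $\chi$ is central in $\Pi$.

Relation (3) now reads $aYa^{-1}=Y^3XY^{-3}$, where $a=YX^{-1}Y^{-1}\cdot XYX\cdot Y^{-1}$. Using $\{X,Y\}_5$, it becomes $X^{-1}Y^{-2}XY^2X=Y^2XY^{-2}$, that is,
$$\{X,Y^2\}_4.\tag8$$

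*Step 2: an upper bound.* In the Artin group $\mathcal A=\langle X,Y\mid\{X,Y\}_5\rangle$, define $X_i$, $i\in\mathbb Z_5$, by $X_1=X$ and $X_iX_{i+1}=Q:=XY$. Put $D_i=X_i^2$. We use the following standard facts.

- One has $X_iX_{i+1}X_i^{-1}=X_{i-1}$ and $Q^{-1}X_iQ=X_{i+2}$.
- The pure Artin group is generated by the $D_i$. Its only relation is that $D_0D_1\cdots D_4=Q^5$ is central.
- The element $X_i$ permutes the conjugacy classes of the $D_j$ in the pure group by $j\mapsto2i-j$.

Let $P$ be the image of the pure group in $\Pi$, and put $e_i=D_iD_{i+1}$. By (8), $D_{i+1}$ commutes with $X_iD_{i+1}X_i=e_{i-1}$. Conjugating by $X_i$, we find that $D_{i-1}$ commutes with $e_i$. As $D_0\cdots D_4$ is central, $e_i$ commutes with all of $D_{i+2},D_{i+3},D_{i+4}$.

In particular, $e_i$ commutes with $e_{i\pm2}$ and with $e_{i-1}e_{i+1}=D_{i-1}e_iD_{i+2}$. So $e_{i-1}^j$ and $e_{i+1}^{-j}$ conjugate $e_i$ in the same way. Hence the five groups $\langle e_i,e_{i+1}\rangle$ have a common commutant, and this commutant is centralized by every $e_{i+3}$. Since $P$ is generated by the $e_i$ and $Q^5$, its commutant $P'$ is central. The commutations found above then give $[D_i,D_{i+1}]=\kappa$ and $[D_i,D_{i+2}]=\kappa^{-1}$, with $\kappa$ independent of $i$.

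The elements $a$ and $b$ act on the indices by $j\mapsto-j$ and $j\mapsto4-j$. Hence
$$b^{-1}\gamma=(b^{-1}\delta'b)\delta'^{-1}\equiv D_1D_3^{-1}\bmod P'.$$
By (2) this element commutes with $D_2$, so $\kappa^2=1$. Thus $N$ is generated by the five elements $D_i\chi^{-1}$, and they satisfy the relations of $\bar P$.

*Step 3: a lower bound.* The pure Artin group maps onto $\bar P$, and the kernel is normal in $\mathcal A$. Let $W\supset\bar P$ be the quotient of $\mathcal A$ by this kernel.

If $x,x'\in W$ are conjugates of $X$ and $D=x'^2$, then $(xD)^2=x^2\cdot x^{-1}Dx\cdot D$ commutes with $D$. Indeed, the first two factors have the same commutator with $D$. Hence $\{x,D\}_4$ holds in $W$; in particular, (8) holds.

Define in $W$
$$\gamma=Y,\quad\delta=Y^2,\quad q=XYXY^{-1}=Q^2D_2^{-1},\quad a=q^{-1}Xq,\quad b=a^{-1}q.$$
The last two relations in (2) have just been checked, and (3) follows from (8) as in Step 1. Since $\delta'\in D_3\langle\kappa\rangle$, relation (3) gives
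$$b=D_3^{-1}X_2D_3=qXq^{-1}=q^2aq^{-2}.$$
This is $\{a,b\}_5$. It also shows that $b^2=D_2\kappa$, so $[b,\delta]=1$. The first relation in (4) holds by definition, and $\rho^2=(XYXY^2)^2=Q^5$ is central.

We obtain a homomorphism $\Pi\to W$ taking $D_i\chi^{-1}$ to $D_i$, which completes the proof. ∎

By Proposition 5, the image of $N$ in $\Pi/\delta^n$ is $\mathbb Z_n^5$ for $n$ odd, and its extension by $\langle\kappa\rangle$ for $n$ even. The kernel of $G_n\to G_1$ consists of the elements of this image whose exponent sum is $0\bmod n$. For $n$ even it is non-abelian, as $[D_0D_1^{-1},D_1D_2^{-1}]=\kappa$. Together with (6) and Lemma 4, this proves item 1.

### 3.3. Type $(2^*,3)$: the group $\Pi$

**Proposition 6.** *There is an epimorphism $\Pi\to\mathbb D_{10}\times\Gamma$ with central kernel. It takes $d$ to $(1,g^5)$ and $a$ to $(\text{a reflection},\,g^7)$. Moreover, $\Pi$ has a normal subgroup $\mathbb Z_5$ mapped onto $\mathbb D_{10}'$.*

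*Proof. Step 1: identities.* Put $q=bc$, $\Delta=q^2b$, $Z=\Delta^2$, $\tau=t^3$, and $h=e\tau=\rho t$. The element $\tau$ commutes with $b$ and $d$, and $h$ commutes with $d$. Using $\rho=C\rho^{-1}$, we find
$$w=u\rho\,dt^{-1}=Cet^{-1}e^{-1}dt^{-1}=C(dq)^{-1}.$$
By (5), $waw^{-1}=b$, and $w$ commutes with $ab$. Hence $w^{-1}aw=aba^{-1}$. These two relations become
$$qbq^{-1}=a,\qquad qaq^{-1}=c.$$
In particular, $\{b,c\}_5$ follows from (5).

Next, $h^{-1}=C^{-1}t^{-1}ut=C^{-1}b^{-1}cab$. Therefore $Cb^3h^{-1}=b\,qa\,b=b\,cq\,b=\Delta$. Together with $(ht^{-1})^2=C$, this gives
$$hb^{-1}h=Cdbd,\qquad hb^{-3}h=C^2Z^{-1}b^3.\tag9$$

Let $H=\langle b,c,C\rangle=\langle b,h,C\rangle$. This group contains $a$, and hence $\tau^{-1}d=h^{-1}a$. The elements $d^{\pm1}$ and $(\tau^{-1}d)^{\pm1}$ conjugate $b$ in the same way, so $H$ is normal in $\Pi$. Since $\rho\in Hd^{-1}$ and $\rho^2\in H$, we have $d^2\in H$.

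Thus $Z$ and $Z_1=dZd^{-1}$ are central in $H$, and they are interchanged both by $d$ and by $\tau$. Put $\zeta=Z_1Z^{-1}$.

*Step 2: the centralizer $K$ of $\tau$.* It contains $b$, $d$, $C$, and $ZZ_1$. Consider the right cosets $[i]=K\langle Z\rangle h^i$, $i\in\mathbb Z$, of the subgroup $K\langle Z\rangle=K\langle Z,Z_1\rangle$. They are fixed by $d$, $C$, and $Z$.

We claim that $b$ interchanges $[i]$ and $[-i]$. This is clear for $i=0$. If it holds for $i$, then applying (9) to $[i]$ gives
$$[i+1]b^{-1}=[-i-1]=[i+1]b^{-3},$$
which is the claim for $i+1$. Since $b,d,h,C$ generate $\Pi$, there are no other cosets, and $\Pi=K\langle Z\rangle\langle h\rangle$.

It follows that every conjugate of $d$ is a $K$-conjugate of some $Z^jdZ^{-j}=\zeta^{-j}d$. So $N\subset K\langle\zeta\rangle$. By (6), $Z\in b^{10}N$, and hence $Z\in K\zeta^j$ for some $j$. Conjugating by $\tau$, we get $\zeta=\zeta^{-2j}$. Thus $\zeta$ has odd order.

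On the other hand, (9) yields
$$hbh=(hb^{-1}h)(hb^{-3}h)^{-1}(hb^{-1}h)=Z\,dbd\,b^{-3}dbd,$$
and therefore
$$h\tau h=d\,(hbh)\,d\,(hb^{-1}h)^{-1}d\,(hbh)\in Z_1^2K.$$
This element commutes with $d$, so it also lies in $Z^2K$. Hence $\zeta^2\in K$. As $\tau$ inverts $\zeta$, we get $\zeta^4=1$.

We conclude that $\zeta=1$. So $Z$ is central, and $K$ contains the kernel $\Pi_0=N\langle b^2\rangle$ of $\Pi\to\mathbb D_{10}$.

*Step 3: the splitting.* The normal closure $T$ of $\tau$ centralizes $\Pi_0$ and maps onto $\mathbb D_{10}$. Hence $\Pi=T\Pi_0$, and $T\cap\Pi_0$ is central. As $H_2(\mathbb D_{10})=0$, the commutant $T'$ is the required normal subgroup $\mathbb Z_5$.

The element $p=wa=Cq^{-1}e$ interchanges $a$ and $b$ by conjugation. Substituting $q=Cep^{-1}$ into $e\tau=h=CZ^{-1}q^2b^4$, we obtain
$$e=C^{-3}Z\,p\,\tau b^{-4}p.\tag{10}$$
So $a,p,\tau,C,Z$ generate $\Pi$. The element $\omega=p^2=uw^2$ commutes with $a$ and $b$. It therefore lies in $\Pi_0$ and commutes with $\tau$. Thus $\omega$ is central.

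Let $M=T\langle C,Z,\omega\rangle$. Then $M\cap\Pi_0$ is central, and $\Pi/(M\cap\Pi_0)=\mathbb D_{10}\times\Pi/M$.

*Step 4: $\Pi/M=\Gamma$.* Modulo $M$, relation (10) gives $e=a^{-4}$, so $d=a^5$. Also $\rho=et^{-1}=te^{-1}$, whence
$$u=\rho a^4\rho,\quad d_1=\rho a^5\rho,\quad w=\rho a^{13}\rho,\quad 1=\omega=\rho a^{30}\rho.$$
Put $g=a^{13}$ and $r=\rho$. Then
$$a=g^7,\quad d=g^5,\quad e=g^2,\quad t=rg^2,\quad u=rg^{-2}r,\quad d_1=rg^5r,\quad w=rgr.\tag{11}$$
So $g$ and $r$ generate $\Pi/M$ and satisfy the relations of $\Gamma$.

Conversely, define $a,d,t\in\Gamma$ by (11), and let $b=d^{-1}t$. The other formulas in (11) follow, and $waw^{-1}=a^{-1}w^{-2}=b$. Hence (5) holds. The resulting homomorphism $\Pi\to\Gamma$ kills $C,\tau,\omega$, and by (10) it kills $Z$. The two maps are mutually inverse. ∎

### 3.4. The quotients of $\Gamma$

Let $\varepsilon$ be a root of the cyclotomic polynomial $\Phi_{30}(x)=x^8+x^7-x^5-x^4-x^3+x+1$ in a field of characteristic $0$, $2$, or $3$. Its order is $30$, $15$, or $10$, respectively. Put
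$$\hat g=\begin{pmatrix}\varepsilon&0\\0&1\end{pmatrix},\qquad \hat r=\begin{pmatrix}\varepsilon&-\varepsilon^4+\varepsilon^2-1\\1&-\varepsilon\end{pmatrix}.\tag{12}$$
All entries of $\hat r$ are nonzero, $\operatorname{tr}\hat r=0$, and
$$\det\hat r=(\varepsilon^2-1)^2,\qquad(\operatorname{tr}\hat g^2\hat r)^2=\det\hat g^2\hat r,\qquad\operatorname{tr}(\hat g^7\hat r\hat g\hat r)=-\varepsilon(\varepsilon-1)^2\Phi_{30}(\varepsilon)=0.$$
Hence (12) defines a representation of $\Gamma$ in $PGL(2)$.

Over $\mathbb C$, the images of $g$ and $rgr$ have order $30$ and no common fixed point. So the image is Zariski dense, and $\Gamma$ is infinite.

**Lemma 7.** *Let $\Gamma_m=\Gamma/g^{5m}$. Then $\Gamma_1=1$, $\Gamma_2=PGL(2,9)$, and $\Gamma_3=SL(2,16)$.*

*Proof.* Put $x=g^2$ and $y=rxr$, so that $y^{-1}=xrx$.

In $\Gamma_1$, the element $g^7rgr=xrx^3r$ is conjugate to $yx^3$, and hence to $rx$. So $(rx)^2=(rx)^3=1$, and the group is trivial.

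In $\Gamma_2$, the subgroup $J=\langle x,r\rangle$ is a quotient of the alternating group $\mathbb A_5$. Consider the cosets $J$, $Jg$, and $[i]=Jgrg^i$, $i\in\mathbb Z_{10}$. The automorphism $g\mapsto g^{-1}$, $r\mapsto r$ takes $[i]$ to $[-i]$. Tracing the relators, we find successively:

| relator | starting at | consequence | by symmetry |
|---|---|---|---|
| $(g^2r)^3$ | $Jg$ | $[2]r=[8]$ | |
| $(grg^7r)^2$ | $J$ | $[7]r=[9]$ | $[3]r=[1]$ |
| $(g^2r)^3$ | $[9]$ | $[5]r=[5]$ | |
| $(grg^7r)^2$ | $[1]$ | $[6]r=[6]$ | $[4]r=[4]$ |

Thus these twelve cosets are permuted by $g$ and $r$, and $\operatorname{ord}\Gamma_2\le720$. The image of $\Gamma_2$ in $PGL(2,81)$ under (12) contains $\mathbb A_5$ and an element of order $10$. By Dickson's list of subgroups, this image is $PGL(2,9)$.

In $\Gamma_3$ we have $g=x^8$. The last relation and its conjugate by $r$ read $(x^4y^7)^2=(y^4x^7)^2=1$. We use in turn $x^4=y^8x^{-4}y^8$, then $y^7=x^{-4}y^8x^{-4}$, and then $y^4x^7y^4=x^8$:
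$$y^{-4}x^4y^{-1}x^{-4}y^4=y^4x^{-4}y^7x^{-4}y^4=(y^4x^7y^4)^2=x.$$
Since $x^5y^{-3}=x^4y^{-1}x^{-4}r$, it follows that
$$(x^5y^{-3})^2=x^4y^{-1}x^{-4}\cdot y^4x^{-1}y^{-4}=1.$$
By [W],
$$SL(2,16)=\langle A,B\mid A^2=B^3=(AB)^{15}=((AB)^5(AB^{-1})^3)^2=1\rangle.$$
Taking $A=r$ and $B=rx$, we see that $\Gamma_3$ is a quotient of this simple group. It is nontrivial by (12) in characteristic $2$. ∎

### 3.5. Type $(2^*,3)$: the groups $G_n$

Let $m=\gcd(n,6)$. By Proposition 6, $\Pi/\delta^n$ is a central extension of $\mathbb D_{10}\times\Gamma_m$. The subgroup $G_n$ is the normal closure of $a$, and $\Gamma/\Gamma'=\mathbb Z_2$. So $G_n$ is a central extension of $\mathbb D_{10}\times\Gamma_m$ for $m$ odd, and of $\mathbb Z_5\rtimes\Gamma_m$ for $m$ even. This settles the case $m=6$.

Let $m\le3$, and let $P$ be the commutant of the preimage of $\Gamma_m'$ in $G_n$. It is a perfect central extension of $\Gamma_m'$. The quotient $G_n/P$ is a central extension of $\mathbb D_{10}$, so its commutant is $\mathbb Z_5$. Using the normal subgroup $\mathbb Z_5$ of Proposition 6, we get
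$$G_n'=\mathbb Z_5\times P,\qquad G_n/G_n'=\mathbb Z.$$

If $m=1$, then $G_n=G_1$. If $m=3$, then $P=SL(2,16)$, since this group has trivial multiplier [At]. Hence $G_n\to G_1\times\Gamma_3$ is an isomorphism.

Let $m=2$. The center of $P$ is central in $G_n$, whereas $PGL(2,9)$ acts nontrivially on the $3$-part of $H_2(\mathbb A_6)=\mathbb Z_6$, see [At]. So $P$ is $\mathbb A_6$ or $SL(2,9)$.

In characteristic $3$, put $\hat w=\hat r\hat g\hat r$, and send $a,b,d$ to $\hat g^7$, $\hat w\hat g^7\hat w^{-1}$, $\hat g^5$. Formulas (11) hold up to scalars, and so relations (5) hold exactly. We obtain a representation $\Pi/\delta^2\to GL(2,81)$. It takes $P$ onto a central extension of $\mathbb A_6$ inside $SL(2,81)$. As $SL(2,81)$ has only one involution, $P=SL(2,9)$. This proves item 2.

### 3.6. The other types

It suffices to show that $\delta$ is central in $\Pi$. Then $\Pi=G_1\times\mathbb Z$, and $\pi=\Lambda_k$ by (6).

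Types $(2^*,2)$ and $(3)$ are perturbations of $(2^*,3)$, see [D1, §3.6]. The first perturbation adds the relation $[b,d]=1$, so $d$ becomes central.

The second adds $[d_1,a]=[d_1,b]=1$. By (11), $a$ and $b$ generate $\Gamma$. So, by Proposition 6, $d_1$ becomes central modulo the center. Then $x\mapsto[d_1,x]$ is a homomorphism to the center. It kills $a$ and $d_1$, which generate the abelianization, and hence it is trivial.

Types $(2^*)$, $(2)$, and $\varnothing$ are further perturbations, so their groups are quotients of these.

Types $(4^*)$ and $(2^*,2^*)$ are represented by general members of the pencils $y=\lambda x_0^2$ and $y=\lambda x_0x_1$. Regard $\lambda$ as a function on $U=\{x_0=1,\ x_1f\ne0\}$. Its fibers are smooth, connected, and nonempty. By Nori's homotopy exact sequence [N, Lemma 1.5], $\pi_1(U\smallsetminus\bar L)$ is generated by $\delta$ and the group of a general fiber. These commute, because $\lambda$ is a trivial fibration near a general value. So $\delta$ is central in $\Pi/C$, and hence in $\Pi$. Theorem 1 is proved. ∎

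### 3.7. Proof of Corollary 2

By Theorem 1, the group can be infinite in two situations only. In the first, $\bar L$ is tangent to $\bar B$ at a cusp, and then $B$ has a point of multiplicity at least $4$. In the second, $\bar L$ has type $(2^*,3)$ and $6\mid n$, and then $B$ has a point with local equation $x^3=z^n$. Neither singularity is simple. ∎

## 4. The uniformization

We prove Theorem 3. The idea of obtaining period maps from the Galois conjugates of a rigid representation is due to Simpson [S1] and Corlette–Simpson [CS].

### 4.1. The surface

Let $\bar L$ have type $(2^*,3)$. Make $\bar B+\bar L$ a normal crossing divisor by four blow-ups at each cusp and three at the inflection tangency. Let $A$, $D$, $I$ be the last exceptional curves over the cusp outside $\bar L$, the cusp on $\bar L$, and the inflection tangency.

The remaining eleven components of the transform of $\bar B+\bar L+E$ form six chains. We list them by their self-intersections, with the signs omitted.

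- The chain $[2]$ is the section $E$.
- The chains $[2]$ and $[3,2]$ are met by $A$, the latter at its $(-3)$-curve.
- Another chain $[2]$ is met by $D$.
- The chain $[2,2]$ is met by $I$.
- The chain $[5,2,2,3]$ starts with the transforms of $\bar B$ and $\bar L$, of squares $18-10-10-3$ and $2-1-3$. Its first curve meets $A$, $D$, and $I$. Its second curve meets $I$, and its last curve meets $D$.

Contracting the chains, we get a projective surface $S$ with $b_2(S)=2$. It has six cyclic quotient singularities, of orders $2,2,5,2,3,30$.

The meridians of $A$, $D$, $I$ generate the centers of the local groups of the three singular points of $\bar B+\bar L$. So they are $Z$, $\omega$, $\tau$, and therefore
$$\pi_1(S_{\mathrm{reg}})=\Pi/M=\Gamma.$$
The meridians of the four curves in the long chain are $a$, $a^5$, $a^9$, and $a^{13}=g$.

Let $\phi_1,\phi_2$ be the representations (12) with $\varepsilon=e^{\pi i/15}$ and $\varepsilon=e^{13\pi i/15}$. Each of $A$, $D$, $I$ meets $S_{\mathrm{reg}}$ in a thrice punctured sphere. The groups of these spheres have non-abelian images under $\phi_j$, since they contain $a,b$ or $b,d$. Hence no loop about a puncture is killed by $\phi_j$. Also $\phi_j(r)\ne1$, and $\phi_j(a)$ has order $30$.

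So $\phi_j$ is injective on all six local groups. By Selberg's lemma, $S$ has a smooth finite Galois covering unramified over $S_{\mathrm{reg}}$. Let $\tilde S$ be the universal covering of that surface. Then $S=\tilde S/\Gamma$.

### 4.2. The period maps

The representations $\phi_j$ are rigid. Indeed, once $g$ is diagonalized, the relations $r^2=(g^2r)^3=1$ leave finitely many choices for $r$ up to diagonal conjugation.

They are not unitary. In $SU(2)$ we would have $1=|\operatorname{tr}g^2r|\le|\varepsilon-\varepsilon^{-1}|$, whereas the right-hand side is $2\sin12^\circ$ or $2\sin24^\circ$.

A rigid Zariski dense representation of the group of a smooth projective variety is the monodromy of a complex variation of Hodge structure [S1, Lemma 4.5]. The same holds equivariantly with respect to a finite group, that is, for the orbifold $S$; see [S2]. For a non-unitary representation in $PGL(2)$, this provides an equivariant holomorphic map to the hyperbolic plane. Thus, after conjugation, $\phi_j$ takes values in $PSL(2,\mathbb R)$, and there is a $\phi_j$-equivariant holomorphic map $\Psi_j\colon\tilde S\to\mathbb H$.

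Let $K_j\in H^2(S;\mathbb R)$ be the class of $\Psi_j^*K_{\mathbb H}$. Clearly $K_j^2=0$.

**Lemma 8.** *The classes $K_1,K_2$ are linearly independent, and $K_1+K_2=K_S$.*

*Proof.* Consider three elliptic isometries of $\mathbb H$ with product $1$ and no common fixed point. They are rotations about the vertices of a triangle through twice its angles $\pi\theta_1,\pi\theta_2,\pi\theta_3$. By Gauss–Bonnet, the Euler number of the corresponding representation of a triangle group is $\pm(1-\sum\theta_i)$.

This applies to $A$ and $D$, and the sign is $+$ because $\Psi_j$ is holomorphic. In both cases one angle is right, so the other two are acute and are determined by the eigenvalues.

The rotation numbers of $(a,g)$ are $\pm(7,1)/30$ under $\phi_1$ and $\pm(1,13)/30$ under $\phi_2$. At the point of order $5$ on $A$, the inequality $\sum\theta_i<1$ forces $\theta=1/5$ for $\phi_1$. Galois conjugation then gives $\theta=2/5$ for $\phi_2$. Hence
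$$K_1\cdot A=1-\tfrac12-\tfrac15-\tfrac7{30}=\tfrac2{30},\qquad K_1\cdot D=1-\tfrac12-\tfrac7{30}-\tfrac1{30}=\tfrac7{30},$$
$$K_2\cdot A=1-\tfrac12-\tfrac25-\tfrac1{30}=\tfrac2{30},\qquad K_2\cdot D=1-\tfrac12-\tfrac1{30}-\tfrac{13}{30}=\tfrac1{30}.$$
So both $\{K_1,K_2\}$ and $\{A,D\}$ are bases of $H^2(S;\mathbb R)$.

The pull-back of $K_S$ to the resolution is the canonical class plus a combination of the contracted curves. The coefficients are $(2,1)/5$ on $[3,2]$, $(22,20,18,16)/30$ on $[5,2,2,3]$, and zero elsewhere. Therefore
$$K_S\cdot A=-1+\tfrac25+\tfrac{22}{30}=\tfrac4{30},\qquad K_S\cdot D=-1+\tfrac{22}{30}+\tfrac{16}{30}=\tfrac8{30}.$$
These are the values of $K_1+K_2$. ∎

### 4.3. Proof of Theorem 3

The intersection form on $H^2(S;\mathbb R)$ is nondegenerate, so Lemma 8 gives $K_1\cdot K_2\ne0$. Hence the Jacobian of $\Psi=(\Psi_1,\Psi_2)\colon\tilde S\to\mathbb H\times\mathbb H$ is not identically zero. Its divisor descends to an effective $\mathbb Q$-divisor on $S$ of class $K_S-K_1-K_2=0$, and so it is empty.

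Thus $\Psi$ is a local biholomorphism. The pulled back metric is complete, since $S$ is compact. It follows that $\Psi$ is a covering, and hence an isomorphism.

Therefore $(\phi_1,\phi_2)$ identifies $\Gamma$ with a cocompact lattice. The representations $\phi_1$ and $\phi_2$ are Galois conjugate, so they have the same kernel. Both are then injective, and the lattice is irreducible. ∎
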